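\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$\mathrm{(\alph*)}$,leftmargin=10mm}

\def\bbC{\mathbb C}\def\bbZ{\mathbb Z}\def\bbP{\mathbb P}
\def\frakg{\mathfrak g}\def\frakL{\mathfrak L}
\def\tM{\widetilde{\mathfrak M}}\def\hM{\widehat{\mathfrak M}}
\def\tP{\widetilde{\mathfrak P}}
\def\calC{\mathcal C}\def\calE{\mathcal E}\def\calF{\mathcal F}
\def\calL{\mathcal L}\def\calN{\mathcal N}\def\calO{\mathcal O}
\def\calP{\mathcal P}\def\calR{\mathcal R}\def\calV{\mathcal V}
\def\bfw{\mathbf w}\def\bfz{\mathbf z}\def\bfO{\mathbf O}
\def\U{\mathrm U}\def\X{\mathrm X}\def\oK{\overline K}
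\DeclareMathOperator{\DCoh}{DCoh}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\crit}{crit}\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}\DeclareMathOperator{\ord}{ord}

\title{Simple modules of quantum loop groups and critical K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct every simple module in the category $\bfO$ of a shifted quantum loop group of finite type,
symmetric or not, as the numerical Grothendieck group of a category of factorizations on a graded triple
quiver variety. This covers all finite dimensional simple modules of untwisted quantum loop groups.
When the potential is rigid we decompose the diagonal, and deduce that the whole Grothendieck group is simple.
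In particular every reachable module is a critical K-theory group, as predicted by Varagnolo and Vasserot.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and notation}

\subsection{Introduction}
Nakajima's graded quiver varieties \cite{N01} give a geometric model for the standard modules of a quantum loop
group $\U_\zeta(L\frakg)$ of symmetric type. The simple modules occur there only as subquotients.
Varagnolo and Vasserot \cite{VV} replaced the quiver variety by a triple quiver variety with a function $f$,
and its K-theory by the critical K-theory, that is, by the Grothendieck group of the factorizations of $f$.
This works in all types. It has a second advantage: for some functions the whole Grothendieck group is a simple module.
They obtained in this way the Kirillov-Reshetikhin modules, the negative prefundamental modules and, in symmetric types,
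some tensor products of those. Naoi \cite{Na26} has since obtained realizations of this kind for snake modules and minimal
affinizations. It is predicted in \cite[\S 1.1]{VV} that such a realization exists for each reachable module, i.e.,
for each simple module whose class is a cluster monomial. The proof of simplicity in \cite{VV} needs a $q$-character with
a single dominant monomial, so it does not apply to reachable modules in general.

Here we construct all the simple modules. Let $\frakg$ be a simple complex Lie algebra, and assume that
$\zeta\in\bbC^\times$ is not a root of unity. The simple modules $L(\Psi)$ in the category $\bfO$ of the shifted quantum
loop groups are labelled by tuples $\Psi$ of rational functions. The finite dimensional simple
$\U_\zeta(L\frakg)$-modules are among them. We give the graded triple quiver an outgoing framing $W$ which records the poles
of $\Psi$, and an incoming framing $W'$ which records its zeros. Let $\tM$ be the corresponding quiver variety and $\frakL$
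its nilpotent fiber. A linear combination $\gamma$ of paths from $W'$ to $W$ deforms the potential of the triple quiver,
and gives a function $f_\gamma$ on $\tM$. It also gives a map between two injective modules of the Jacobian algebra.
Let $K_\gamma$ be the kernel of this map and $\Gr(K_\gamma)$ its quiver Grassmannian.
The parameter $\gamma$ runs over a finite dimensional vector space $E$, see \S\ref{sec:general}.
The quantum loop group will act by Hecke correspondences and tautological classes. Our first result is the following.

\begin{theorem}\label{thm:A}
Let $L(\Psi)$ be any simple module in the category $\bfO$.
\begin{enumerate}
\item Let $\gamma$ be the generic point of $E$, so that the base field is $\bbC(E)$.
The critical K-theory $K(\tM,f_\gamma)$ is a module of highest $\ell$-weight $\Psi$.
Its quotient by the kernel of the Euler form is $L(\Psi)$.
\item Let $\gamma$ be a very general complex point of $E$. The vanishing cycles of $f_\gamma$ are supported on
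$\Gr(K_\gamma)$. The cycle map identifies $L(\Psi)$ with the subspace of the critical cohomology
$H^\bullet(\tM,f_\gamma)$ spanned by the algebraic cycles of $\frakL$.
\end{enumerate}
\end{theorem}

The second result says when no quotient and no field extension is needed. We call $\gamma$ rigid if the map
$\Hom(V,\gamma)$ is onto for each finite dimensional submodule $V\subset K_\gamma$.

\begin{theorem}\label{thm:B}\hfill
\begin{enumerate}
\item If $\gamma$ is rigid, then the critical K-theory $K(\tM,f_\gamma)_\frakL$ with support in $\frakL$ is the simple
module $L(\Psi)$. The same holds with set-theoretic support, and after idempotent completion.
\item If $\gamma$ is rigid and very general, then $K(\tM,f_\gamma)=L(\Psi)$, and the cycle map takes $L(\Psi)$
isomorphically onto $H^\bullet(\tM,f_\gamma)$.
\item If $L(\Psi)$ is reachable, then a very general $\gamma$ is rigid.
\end{enumerate}
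\end{theorem}

\noindent This proves the prediction of \cite{VV} in all types. For a finite dimensional module, $K_\gamma$ is the generic
kernel of Hernandez and Leclerc \cite{HL16}. So the theorem puts the reachable modules themselves on the quiver
Grassmannians which compute their $q$-characters. If $W'=0$ the rigidity is automatic, and we get all simple modules whose
highest $\ell$-weight is a product of negative prefundamental ones. In Theorem \ref{thm:B}(a) one cannot replace rigid
by very general, see Remark \ref{rem:D4}. We do not know whether each of the remaining simple modules is
the whole critical K-theory of some special potential.

The proofs have two ingredients.
\begin{itemize}[leftmargin=8mm,itemsep=1mm]
\item[-] The module $L(\Psi)$ is the quotient of the ordinary K-theory of $\frakL$ by the kernel of the Euler form.
This step does not involve the potential. It is a geometric form of Negu\c t's description of simple modules by residues
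\cite{Ne25}, and it is parallel to Nakajima's description in symmetric types. Unequal framings are also used for shifted
quantum groups in \cite{COZZ26}.
\item[-] A rigid potential brings in no new class, and kills all numerically trivial ones. This is the main point.
It follows from a decomposition of the diagonal in critical K-theory, which we prove by induction on the vertices of the graded
quiver. The induction works because the last vertex is itself a rigid framing of the others.
Without a potential, such decompositions go back to \cite{ES93}. They are used in \cite{N01} for quiver varieties, and in
\cite{CEFR21} for the Grassmannians of rigid representations of acyclic quivers.
\end{itemize}
Neither step uses $q$-characters. Cluster algebras enter only in Theorem \ref{thm:B}(c).

Section 2 contains the facts on critical K-theory that we need, and introduces split LG-models.
Section 3 defines the quiver varieties and their potentials. In Section 4 we prove that they are split.
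Section 5 is about representations: Theorem \ref{thm:A}(a) is Theorem \ref{thm:generic}, and Theorem \ref{thm:B} is proved
in Theorem \ref{thm:rigid} and Proposition \ref{prop:reachable}, apart from its cohomological part.
Appendix A fixes the conventions on shifted quantum loop groups. The statements on critical cohomology are proved in Appendix B.

\subsection{Notation}
Varieties are quasi-projective over $\bbC$, except that in \S\ref{sec:generic} we extend the scalars to $\bbC(E)$.
A very general point is a point outside a countable union of proper closed subsets.
Functors are derived, and Grothendieck groups have complex coefficients. We write $K(Z)$ for the Grothendieck group of
coherent sheaves on $Z$. If $Z$ is closed in a smooth variety $X$, we view $K(Z)$ as the K-theory of $X$ with support in $Z$
in order to define pull-backs, tensor products and the convolution $\star$, see \cite[\S5.2]{CG}.
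We set $\Lambda_{-1}(\calE)=\sum_r(-1)^r\Lambda^r\calE$. For functions $f$, $g$ on $X$, $T$, the function
$(x,y)\mapsto f(x)+g(y)$ on $X\times T$ is $f\oplus g$, and $f^{(2)}=f\oplus(-f)$. Paths are composed from right to left.

\section{Critical K-theory}

After recalling the definitions, we introduce split LG-models and compute their critical K-theory in
Proposition \ref{prop:diagonal}. Lemmas \ref{lem:reduction} and \ref{lem:BB} are the tools which will show that an LG-model is split.

\subsection{Factorization categories}
An LG-model is a smooth variety $X$ with a regular function $f$. We allow non-zero critical values, and we set
$\sing(f)=\crit(f)\cap f^{-1}(0)$. A factorization is a pair of maps of coherent sheaves
$\calE_0\rightleftarrows\calE_1$ whose two composites are $f$. Let $\DCoh(X,f)$ be the absolute derived category of
factorizations, and $K(X,f)$ its Grothendieck group.

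A closed subset $Z\subset f^{-1}(0)$ gives two full subcategories. The first one, $\DCoh(X,f)_{\underline Z}$, comes from the
factorizations whose two components are supported on $Z$. The second one, $\DCoh(X,f)_Z$, consists of the objects which vanish
on $X\setminus Z$. The first is dense in the second. Let $\oK(X,f)_Z$ be the Grothendieck group of their common idempotent
completion. By \cite[cor.~2.3]{T97} we have
\begin{equation}\label{three}
K(X,f)_{\underline Z}\subset K(X,f)_Z\subset\oK(X,f)_Z.
\end{equation}
We omit $Z$ if $Z=f^{-1}(0)$. We use the following facts, see \cite[\S\S2.7, 3.1, 3.5, 3.6]{EP15} and \cite[\S2]{VV}.
\begin{enumerate}[label=(K\arabic*),leftmargin=12mm,itemsep=1mm]
\item A coherent sheaf on $f^{-1}(0)$ is a factorization with $\calE_1=0$. This gives surjective maps
$\Upsilon:K(Z)\to K(X,f)_{\underline Z}$ and $\Upsilon:K(f^{-1}(0))\to K(X,f)$.
If $f$ is not a zero divisor, the second map kills the restrictions of the vector bundles on $X$.
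\item Factorizations have pull-backs, tensor products, and pushforwards by maps which are proper on the support.
These satisfy the projection formula and flat base change, and they commute with $\Upsilon$. Hence convolution is
associative and commutes with $\Upsilon$.
\item Every object vanishes outside $\sing(f)$. Hence $\oK(X,f)_Z$ can be computed from the factorizations whose
components are supported on $Z\cap\crit(f)$, and it does not change if $X$ is replaced by an open neighborhood of this set.
\end{enumerate}
On a component where $f=0$, the surjectivity in (K1) is seen by filtering a factorization by the kernel of its differential.
By (K1), the restriction to an open subset and the pull-back to a vector bundle are surjective on $K(X,f)$.
By (K3) and \eqref{three}, the restriction to a neighborhood of $Z\cap\crit(f)$ is injective on $K(X,f)_Z$.

\subsection{The Euler form}
Changing the sign of one of the two maps gives an equivalence $\eta\mapsto\eta^-$ from $\DCoh(X,f)$ to $\DCoh(X,-f)$ which
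commutes with $\Upsilon$. Let $Z$ be projective. If $\xi$, $\eta$ are supported on $Z$, then $\xi\otimes\eta^-$ is a
2-periodic complex whose cohomology sheaves $\mathcal H^0$, $\mathcal H^1$ are supported on $Z\cap\crit(f)$.
The Euler form on $\oK(X,f)_Z$ is $\langle\xi,\eta\rangle=\chi(\mathcal H^0)-\chi(\mathcal H^1)$.
The Euler form on $K(Z)$ is $\langle\alpha,\beta\rangle=\chi(X,\alpha\otimes\beta)$. By (K2) we have
\begin{equation}\label{isometry}
\langle\Upsilon(\alpha),\Upsilon(\beta)\rangle=\langle\alpha,\beta\rangle.
\end{equation}

\subsection{Split LG-models}\label{sec:split}
Let $L\subset f^{-1}(0)$ be closed. We call the triple $(X,f,L)$ \emph{split} if, for each LG-model $(T,g)$, the group
$K(X\times T,f\oplus g)$ is spanned by the classes $\Upsilon(\alpha)\boxtimes\eta$ with $\alpha\in K(L)$ and $\eta\in K(T,g)$.
A product of split triples is split. If $(X,f,L)$ is split, so is $(U,f,L\cap U)$ for each open subset $U$.
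The converse holds if $U$ contains $\crit(f)$. In particular a triple without critical points is split.

\begin{proposition}\label{prop:diagonal}
Let $L$ be projective. Assume that there is an open subset $U$ such that $U\cap\crit(f)=L\cap\crit(f)$ and $(U,f,L\cap U)$ is split.
Then $\Upsilon:K(L)\to\oK(X,f)_L$ is onto, and its kernel is the kernel of the Euler form.
\end{proposition}

\begin{proof}
Set $C=L\cap\crit(f)$. By (K3) we have $\oK(X,f)_L=\oK(U,f)$, compatibly with the Euler forms.
Apply the definition with $T$ a point, then with $(T,g)=(U,-f)$. Since $K(L)$ maps onto $K(L\cap U)$, we get
classes $\alpha_r,\beta_r\in K(L)$ such that the class of the diagonal in $K(U^2,f^{(2)})$ is
\begin{equation}\label{diagonal}
\Upsilon(\calO_\Delta)=\sum_r\Upsilon(\alpha_r)\boxtimes\Upsilon(\beta_r).
\end{equation}
The categories $\DCoh(U,f)$ and $\DCoh(U,f)_{\underline C}$ have the same idempotent completion. As $C$ is projective,
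all objects of $\DCoh(U^2,f^{(2)})$ act on it by convolution. Thus \eqref{diagonal} gives
$$\xi=\sum_r\langle\xi,\Upsilon(\beta_r)\rangle\,\Upsilon(\alpha_r),\qquad\xi\in\oK(U,f).$$
Both claims follow from this identity and \eqref{isometry}.
\end{proof}

The next lemma is a variant of the dimensional reduction of \cite{Hi17}.

\begin{lemma}\label{lem:reduction}
Let $(X,f)$ be an LG-model. Let $s$ be a transverse section of a vector bundle $\calE$, with zero locus $Z$.
View $s$ as a function on the total space $\nu:\calE^\vee\to X$. If the restriction $K(X,f)\to K(Z,f)$ is onto, so is
the pushforward by the zero section $i_*:K(X,f)\to K(\calE^\vee,f+s)$.
\end{lemma}

\begin{proof}
We may assume that $r=\rk\calE>0$. Then $f+s$ is not a zero divisor. Let $Y$ be its zero locus.
Over $X\setminus Z$ it is an affine bundle. Over $Z$ it is a vector bundle on $Z\cap f^{-1}(0)$.
So $K(Y)$ is spanned by pull-backs of vector bundles on $X$ and pull-backs of sheaves on $Z\cap f^{-1}(0)$.
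The first ones are killed by $\Upsilon$. Hence, if $j$ is the inclusion of $\nu^{-1}(Z)$, the map
$j_*\nu^*:K(Z,f)\to K(\calE^\vee,f+s)$ is onto.

Consider the Koszul factorization $\Lambda^\bullet\nu^*\calE^\vee$ of $s$, whose differential is the sum of the contraction
with $s$ and the product with the tautological section. Both sections are regular. So it is isomorphic to
$\calO_{\nu^{-1}(Z)}$ and to $i_*\det\calE^\vee[r]$, see \cite[prop.~3.20]{BFK14}. For $\xi\in K(X,f)$, tensoring with
$\nu^*\xi$ gives $j_*\nu^*(\xi|_Z)=(-1)^r\,i_*(\xi\otimes\det\calE^\vee)$. The lemma follows.
\end{proof}

Now let $X$ be projective over an affine variety $B$, and let $f$ be the pull-back of a function on $B$.
Let $\bbC^\times$ act on $X$ over $B$. For each component $F$ of the fixed locus, let $X_F$ be its attracting set and
$A_F\subset X\times_BF$ the closure of the graph of the limit map $X_F\to F$. The proof below is the usual one for motives,
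see \cite{B05}.

\begin{lemma}\label{lem:BB}
For each $(T,g)$ we have
$K(X\times T,f\oplus g)=\sum_F\Upsilon(\calO_{A_F})\star K(F\times T,f\oplus g)$.
\end{lemma}

\begin{proof}
By the theorem of Bia\l ynicki-Birula the $X_F$'s cover $X$, the maps $X_F\to F$ are affine bundles, and the components can
be ordered so that the unions $X_{\leqslant F}$ are closed. For $\beta\in K(F\times_BX)$ the class
$\calO_{A_F}\star\beta$ is supported on $X_{\leqslant F}\times_BX$. Its restriction to $X_F\times_BX$ is the flat pull-back
of $\beta$, and these pull-backs fill $K(X_F\times_BX)$. By the localization sequence of ordinary K-theory and induction on $F$,
we get $\calO_\Delta=\sum_F\calO_{A_F}\star\beta_F$ in $K(X\times_BX)$ for some classes $\beta_F$.
Thus each class $\xi$ in $K(X\times T,f\oplus g)$ is equal to $\sum_F\Upsilon(\calO_{A_F})\star\Upsilon(\beta_F)\star\xi$.
\end{proof}

\section{Quiver varieties and quiver Grassmannians}

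We first work with an arbitrary quiver, as required by the induction in Section 4. We specialize to the graded triple quiver in
\S\ref{sec:triple}.

\subsection{Quiver varieties}
\subsubsection{Quiver representations}
Let $Q$ be a quiver without loops and $\bfw$ a potential, i.e., a linear combination of cycles.
They may be infinite, but each vertex must lie on finitely many arrows and on finitely many cycles of $\bfw$.
The Jacobian algebra $\Pi$ is the quotient of the path algebra by the cyclic derivatives $\partial_e\bfw$, where $e$ runs over the
arrows. We take no completion.

Let $V$, $W$, $W'$ be finite dimensional vector spaces graded by the vertices. Maps between them preserve the grading.
Let $v=\dim V$ and $|v|=\sum_xv_x$. The group $G_V$ of automorphisms of $V$ acts on the space $\X(V)$ of representations of $Q$
in $V$. We also write $V$ for such a representation. Given $a\in\Hom(V,W)$, the pair $(V,a)$ is stable if $\Ker a$ contains no
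non-zero subrepresentation. In this case, for each $a^*\in\Hom(W',V)$, we have
\begin{equation}\label{stable}
a\,p\,a^*=0\ \text{ for all paths }p\quad\Longrightarrow\quad a^*=0.
\end{equation}
Let $\hM(v,W)$ be the quotient by $G_V$ of the set of stable pairs. It is smooth, and it is projective over the affine quotient
$\X(V)/\!\!/G_V$. The fiber $\frakL(v,W)$ over 0 is projective, and consists of the pairs such that $V$ is nilpotent.
Let $\calV$ be the tautological bundle and $\calE=\Hom(\calV,W')$. The triples $(V,a,a^*)$ with $(V,a)$ stable form the
variety $\tM(v,W,W')$. It is the total space of $\calE^\vee$. We embed $\hM(v,W)$ in it by the zero section.

We omit the framings when they are fixed. We omit $v$ for the disjoint union over all $v$, and take the direct sum of the
K-groups. For a given value of $|v|$ only finitely many of these varieties are non-empty, because stability implies that each
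vertex in the support of $v$ has a path of length $<|v|$ to the support of $W$.

\subsubsection{Potentials}
A framing potential is a finite sum $\gamma=\sum_p\gamma_p\otimes p$, where $p$ is a path from a vertex $y$ to a vertex $x$ and
$\gamma_p\in\Hom(W_x,W'_y)$. For each representation $V$ it gives a linear map
$$\gamma_V:\Hom(V,W)\to\Hom(V,W'),\qquad a\mapsto\sum_p\gamma_p\,a\,p.$$
We define the functions $h=\Tr_V(\bfw)$ on $\hM$ and $f_\gamma=h+\Tr_V(a^*\gamma_V(a))$ on $\tM$.
They vanish on $\frakL$. Let $\gamma_V^\vee$ be the transpose of $\gamma_V$. The equations of $\crit(f_\gamma)$ are
\begin{equation}\label{crit}
\gamma_V(a)=0,\qquad\gamma_V^\vee(a^*)=0,\qquad
\partial_e\bfw+\sum_{p=p''ep'}p'\,a^*\gamma_p\,a\,p''=0\ \text{ for all }e.
\end{equation}
The subscript $\circ$ denotes the open subset of $\X(V)$, $\hM$, $\tM$ or $\frakL$ where $\gamma_V$ is onto.

\subsubsection{Hecke correspondences}
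Let $x$ be a vertex. Let $\tP_x(v)$ be the variety of triples $(V^+,a,a^*)$ in $\tM(v+\delta_x)$ together with a
subrepresentation $V$ of dimension $v$ which contains the image of $a^*$. It has a line bundle $\calL=\calV^+_x/\calV_x$ and two
projections
$$\tM(v)\xleftarrow{\ \pi_1\ }\tP_x(v)\xrightarrow{\ \pi_2\ }\tM(v+\delta_x).$$
By stability, $a$ and the arrows leaving $x$ embed $\calV_x$ as a subbundle of $W_x\oplus\bigoplus_{x\to y}\calV_y$.
Let $\calN_x$ be the quotient. Set also $\calC_x=W'_x\oplus\bigoplus_{y\to x}\calV_y$.

\begin{lemma}\label{lem:Hecke}\hfill
\begin{enumerate}
\item The map $\pi_1$ is the bundle of lines $\calL\subset\calN_x$.
\item The variety $\tP_x(v)$ is the zero locus of a transverse section of $\Hom(\calC_x,\calL)$ on the bundle of hyperplanes of $\calV^+_x$.
\item We have $f_\gamma\circ\pi_1=f_\gamma\circ\pi_2$ and $\pi_1^{-1}(\frakL)=\pi_2^{-1}(\frakL)$.
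If $v^+\neq0$, then $\frakL(v^+)$ is the union over $x$ of the sets $\pi_2\pi_1^{-1}(\frakL(v^+-\delta_x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
As there are no loops, $V^+$ is recovered from $V$ and the line $V^+_x/V_x$ in $\calN_x$. Any line gives a stable triple:
a non-zero subrepresentation in $\Ker a$ would meet $V$ trivially, so it would be a line at $x$ killed by $a$ and all arrows.
This proves (a). The section in (b) is given by $a^*$ and the arrows entering $x$. It is transverse because, once the
hyperplane is fixed, its components are independent linear forms on the space of triples. Part (c) holds because the arrows and $a^*$
are zero on $V^+/V$, and because a non-zero nilpotent representation has a subrepresentation of codimension one.
\end{proof}

\subsubsection{Ordered quivers with potentials}
A finite quiver with potential is \emph{ordered} if no cycle of $\bfw$ goes twice through a vertex, and if the vertices have a
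total order with the following property. For each vertex $x$, all cycles of positive length at $x$ vanish in the quotient
$\Pi_{\leqslant x}$ of $\Pi$ by the vertices $>x$. Note that $\Pi_{\leqslant x}$ is the Jacobian algebra of the restriction of
$(Q,\bfw)$ to the vertices $\leqslant x$.

In this case each finite dimensional $\Pi$-module is nilpotent. Indeed, let $S$ be simple and let $x$ be the largest vertex in its
support. The images of $S_x$ under the paths of positive length span a submodule which is zero at $x$. So it is zero, and $S=S_x$.

\subsection{The graded triple quiver}\label{sec:triple}
\subsubsection{Definition}
Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of $\frakg$ and $t$ its lacing number. Set $d_i=t$ if $i$ is long and $d_i=1$ if $i$ is
short. In symmetric types all nodes are long. Set $b_{ij}=d_ic_{ij}$, so that $b_{ij}=-\max(d_i,d_j)$ if $c_{ij}<0$.
For these pairs choose signs $o_{ij}=-o_{ji}$.

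The graded triple quiver has the vertex set $I\times\bbC^\times$, and an arrow $(i,c)\to(j,c\,\zeta^{b_{ij}})$ whenever $b_{ij}\neq0$.
This arrow is called $\varepsilon_i$ if $i=j$, and $\alpha_{ji}$ otherwise. The potential is the sum, over all starting vertices, of
the cycles
$$o_{ij}\,\varepsilon_i^{-c_{ij}}\alpha_{ij}\alpha_{ji},\qquad c_{ij}<0.$$
This is a disjoint union of copies of the quiver with potential $(\widetilde Q^\bullet,\bfw_2^\bullet)$ of \cite{VV}.
The relations of $\Pi$ include $\varepsilon_i^{-c_{ij}}\alpha_{ij}=\alpha_{ij}\varepsilon_j^{-c_{ji}}$.
So $\varepsilon$ commutes with the arrows between two short nodes, and $\omega=\sum_i\varepsilon_i^{t/d_i}$ commutes with all arrows.
The paths between two given vertices span a finite dimensional subspace of $\Pi$, see \cite{FM23} and \cite[\S3.2]{VV}.

\begin{lemma}\label{lem:ordered}
The restriction of $(Q,\bfw)$ to any finite set of vertices is ordered.
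\end{lemma}

\begin{proof}
The cycles of $\bfw$ have distinct vertices because $\zeta$ is not a root of unity. Fix representatives $c$ of
$\bbC^\times/\zeta^\bbZ$, and give $(i,c\,\zeta^k)$ the height $k+d_i$. The arrow $\varepsilon_i$ raises the height by $2d_i$.
The other arrows lower it, and those from a long node to a short one lower it by $2t-1$. Take any total order refining the height.

Let $p$ be a cycle of positive length at a vertex $x$ over the node $i$, with no vertex higher than $x$. It is enough to prove that, in the
Jacobian algebra of the whole quiver, $p$ is equal to a path whose first arrow is $\varepsilon_i$. This is true if $p$ has a factor $\omega$.
The last arrow of $p$ cannot lower the height, so it is $\varepsilon_i$. If $i$ is long, this arrow is a factor $\omega$.
If $p$ meets short nodes only, we move this arrow to the start. In the remaining case $i$ is short and $p$ has a last arrow
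from a long node to a short one. After it, $p$ stays among the short nodes and climbs by at least $2t-1$. So this part of $p$
contains at least $t$ arrows $\varepsilon$, which can be gathered into a factor $\omega$.
\end{proof}

\subsubsection{Quiver Grassmannians}
Let $I_W$ be the injective $\Pi$-module such that $\Hom_\Pi(V,I_W)=\Hom(V,W)$. A framing potential gives a map $I_W\to I_{W'}$,
all maps are obtained in this way, and $\gamma_V=\Hom_\Pi(V,\gamma)$ for each $\Pi$-module $V$.
Let $K_\gamma$ be the kernel of this map, and $\Gr_v(K_\gamma)$ the set of its submodules of dimension $v$.
We say that $\gamma$ is \emph{rigid} if $\gamma_V$ is onto for each finite dimensional submodule $V\subset K_\gamma$.

\begin{lemma}\label{lem:Gr}
We have $\crit(f_\gamma)\cap\hM(v)=\Gr_v(K_\gamma)\subset\frakL(v)$. If $\gamma$ is rigid, this set is also
$\crit(f_\gamma)\cap\tM(v)_\circ$.
\end{lemma}

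\begin{proof}
If $a^*=0$, the equations \eqref{crit} say that $V$ is a $\Pi$-module and that $a$ is a map $V\to K_\gamma$. Stability says that this map is injective.
The module $V$ is nilpotent by Lemma \ref{lem:ordered}. On $\tM(v)_\circ$ the second equation in \eqref{crit} forces $a^*=0$.
\end{proof}

\subsubsection{General potentials}\label{sec:general}
Give $\varepsilon_i$ the degree $2d_i$ and $\alpha_{ij}$ the degree $b_{ij}+t+1$. These degrees are positive, and $\bfw$ is homogeneous of
degree $D=2t+2$. Fix an integer $N$ such that all paths of degree $>N$ from the support of $W'$ to the support of $W$ vanish in $\Pi$.
Let $E$ be the space of all framing potentials of degree $\leqslant N$. It is finite dimensional, and it maps onto $\Hom_\Pi(I_W,I_{W'})$.

\begin{lemma}\label{lem:general}\hfill
\begin{enumerate}
\item If $\gamma$ is the generic point or a very general point of $E$, then $\sing(f_\gamma)=\Gr(K_\gamma)$.
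\item If some framing potential is rigid, then a very general $\gamma\in E$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
The $f_\gamma$'s form a function on $\tM(v)\times E$. Take a critical point of this function. We prove that $a\,p\,a^*=0$ by induction on the
degree $n$ of $p$. If $n\leqslant N$, this is the vanishing of the derivative along $E$. If $n>N$, we may assume that $p$ is a linear
combination of terms $u(\partial_e\bfw)u'$ of degree $n$, where $u$, $u'$ are paths. By \eqref{crit} we have
$$a\,u(\partial_e\bfw)u'a^*=-\sum_{p',p''}(a\,up'a^*)\,\gamma_{p''ep'}\,(a\,p''u'a^*).$$
The degrees of $up'$ and $p''u'$ add up to at most $n-D+N<2n$. So one of them is $<n$, and the right hand side is zero.
By \eqref{stable} we get $a^*=0$. Hence the critical set lies in $\frakL(v)\times E$ by Lemma \ref{lem:Gr}.
Part (a) follows by applying generic smoothness over $E$ to the complement of $\frakL(v)\times E$ in the zero locus, for each of the
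countably many $v$ with $\tM(v)\neq\emptyset$.

For each $v$, the condition $\Gr_v(K_\gamma)\subset\tM(v)_\circ$ is open on $E$, because $\frakL(v)$ is projective.
It depends only on the image of $\gamma$ in $\Hom_\Pi(I_W,I_{W'})$. This proves (b).
\end{proof}

\begin{remark}
The variety $\widehat{\mathfrak M}^\bullet(W)$ of \cite{VV} is the case $W'=0$. The variety $\widetilde{\mathfrak M}^\bullet(W)$ of \cite{VV}
is the case where the two framings are shifts of the same space. The deformed potentials used there are the framing potentials
given by $\varepsilon$ minus a nilpotent endomorphism of this space.
\end{remark}

\section{Critical K-theory of ordered quivers with potentials}

\subsection{The splitting theorem}
This section is the geometric core of the paper. Its aim is the following result.

\begin{theorem}\label{thm:split}
Let $(Q,\bfw)$ be ordered. For all $v$, $W$, $W'$ and $\gamma$, the following triples are split:
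\begin{enumerate}
\item $(\hM(v,W),h,\frakL(v,W))$,
\item $(\tM(v,W,W')_\circ,f_\gamma,\frakL(v,W)_\circ)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:split}}
\subsubsection{Part $\mathrm{(a)}$ implies Part $\mathrm{(b)}$}
Fix $(T,g)$ and set $M=\hM(v,W)_\circ$. The section $s=\gamma_V(a)$ of $\calE$ is transverse on $M$, since its derivative along $a$ is $\gamma_V$.
Let $Z\subset M$ be its zero locus. By Lemma \ref{lem:reduction}, it is enough to prove that the restriction
$$K(M\times T,h\oplus g)\to K(Z\times T,h\oplus g)$$
is onto. The spaces $\Ker\gamma_V$ form a vector bundle over $\X(V)_\circ$, and $Z$ is the quotient by $G_V$ of an open subset of this bundle.
The function $h$ comes from $\X(V)$. Let $Y$ be the zero locus of $h\oplus g$ in $\X(V)_\circ\times T$.
By the Thom isomorphism in equivariant K-theory, the K-theory of the zero locus in $Z\times T$ is spanned by the pull-backs of the
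$G_V$-equivariant coherent sheaves $\calF$ on $Y$. Both $M$ and $Z$ are flat over the stack $[\X(V)_\circ/G_V]$.
So the pull-back of $\calF$ to $Z\times T$ is the derived restriction of its pull-back to $M\times T$. We conclude by (K1) and (K2).

\subsubsection{A one dimensional framing at the last vertex}\label{sec:last}
We now prove (a) by induction on the number of vertices. If there is none the variety is a point. Otherwise let $x$ be the largest vertex, and
$(Q',\bfw')$ the restriction of $(Q,\bfw)$ to the other ones. It is ordered, so it satisfies (a) and (b).
Let $\bbC_x$ be a line placed at $x$. We claim that $\hM(v,\bbC_x)$ is split for each $v$.

If $v_x=0$, this variety is empty or is a point. At a critical point of $h$ the representation $V$ is a $\Pi$-module.
So the cycles of positive length at $x$ act by zero, and $a$ is injective on $V_x$ by stability.
Hence there is no critical point if $v_x\geqslant2$.

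Let $v_x=1$. Then $a$ identifies $V_x$ with $\bbC$. The arrows entering $x$ become a map to a framing $W$ of $Q'$, and the arrows leaving $x$
a map from a framing $W'$ of $Q'$. We call these two maps $a$ and $a^*$ from now on. If $v'$ is the restriction of $v$ to $Q'$, we get
$$\hM(v,\bbC_x)=\tM(v',W,W'),\qquad\frakL(v,\bbC_x)\supset\frakL(v',W).$$
The cycles of $\bfw$ go at most once through $x$, so $h=f_\gamma$ for a framing potential $\gamma$ of $(Q',\bfw')$.
By Part (b) for $Q'$ and \S\ref{sec:split}, it remains to prove that $\gamma_V$ is onto at each critical point $(V,a,a^*)$.

Let $p$ be a path in $Q'$. The entries of $a\,p\,a^*$ are cycles at $x$, so they lie in the Jacobian ideal of $\bfw$.
By \eqref{stable} we get $a^*=0$. Then \eqref{crit} says that the elements $\partial_e\bfw'$ vanish on $V$, and that $\gamma_V(a)=0$.
Now let $b^*\in\Ker\gamma_V^\vee$. Grade the path algebra of $Q$ by the number of arrows leaving $x$.
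Write an entry of $a\,p\,a^*$ as a linear combination of terms $u(\partial_e\bfw)u'$ which start and end at $x$, and keep the part of degree one.
If $e$ lies in $Q'$, then $u'$ has positive degree, so $\partial_e\bfw$ can be replaced by $\partial_e\bfw'$.
If $e$ leaves or enters $x$, then $\partial_e\bfw$ is a component of $\gamma_V(a)$ or of $\gamma_V^\vee(a^*)$ respectively.
Thus all these terms vanish on the representation $(V,a,b^*)$ of $Q$. So $a\,p\,b^*=0$ for all $p$, and $b^*=0$ by \eqref{stable}.
The claim is proved.

\subsubsection{End of the proof}
Let $W$ be any framing of $Q$, and set $M=\hM(v,W)$. By stability, the maps $a\,p$, where $p$ runs over the paths of length $<|v|$
starting at $x$, give an embedding of vector bundles $\calV_x\subset\bbC^n\otimes\calO_M$ for some $n$.
Set $M^+=\hM(v,W\oplus\bbC_x^{\,n})$, and write its points $(V,a,a_1,\dots,a_n)$.
The open subset where $(V,a)$ is stable is a vector bundle over $M$, and the embedding above is a section $\sigma$ of this bundle. Hence
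$$\sigma^*:K(M^+\times T,h\oplus g)\to K(M\times T,h\oplus g)$$
is onto. It takes the classes coming from the nilpotent fiber of $M^+$ to classes coming from that of $M$.

Let $\bbC^\times$ scale $a_k$ with weight $k$, and $a$ with weight $n+1$. This action is over $B=\X(V)/\!\!/G_V$.
The fixed locus is the union of the varieties
$$F=\hM(v^1,\bbC_x)\times\dots\times\hM(v^n,\bbC_x)\times\hM(v',W),\qquad v^1+\dots+v^n+v'=v.$$
On $F$ the function $h$ is the sum of the functions of the factors, and the nilpotent fiber is the product of theirs.
Let $V^k$ be the largest subrepresentation killed by $a_1,\dots,a_k$, with $V^0=V$.
The limit at 0 of a point is the sum of the pairs $(V^{k-1}/V^k,a_k)$ and $(V^n,a)$.

We apply Lemma \ref{lem:BB}. If $v'_x>0$, then the closure of the attracting set of $F$ lies in the closed set where
$(a_1,\dots,a_n)$ is not injective on $V_x$. This set does not meet $\sigma(M)$, so $\sigma^*$ kills the contribution of $F$.
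If $v'_x=0$, then $F$ is split by \S\ref{sec:last} and the induction hypothesis. So its contribution is spanned by the classes
$\Upsilon(\calO_{A_F}\star\alpha)\boxtimes\eta$ with $\alpha$ supported over $0\in B$.
The class $\calO_{A_F}\star\alpha$ is again supported over $0$. This proves (a).\qed

\section{Representations of shifted quantum loop groups}

We return to the graded triple quiver. The conventions on quantum loop groups are in Appendix A.
Fix an $\ell$-weight $\Psi$, and framings such that $\dim W'_{i,c}-\dim W_{i,c}=\ord_c\Psi_i$ for all $i\in I$ and $c\in\bbC^\times$.
We first define the action and describe $L(\Psi)$ in terms of $\frakL$. Theorems \ref{thm:rigid} and \ref{thm:generic} then follow from
Theorem \ref{thm:split}.

\subsection{The K-theory of the nilpotent fiber}
\subsubsection{Definition of the operators}
Set $P_i(u)=\prod_c(u-c)^{\dim W_{i,c}}$ and $P'_i=\Psi_iP_i$. The Laurent polynomial $P'_i$ vanishes at $c$ to the order $\dim W'_{i,c}$.
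For a dimension vector $v$, let $\bfz$ be a set of variables with $v_x$ elements for each vertex $x=(i,c)$. Such a variable has the color $i$, and it
varies near $c$. Let $\calR_v$ be the ring of germs of holomorphic functions of $\bfz$ which are symmetric in the variables of each vertex.
Replacing the variables at $x$ by $c$ times the K-theoretic Chern roots of $\calV_x$ gives a ring homomorphism
\begin{equation}\label{Kirwan}
\calR_v\to K(\tM(v)).
\end{equation}
It is well defined since the Chern roots are unipotent. It is onto since $\tM(v)$ is the quotient of an open subset of a representation of $G_V$.

For variables $z$, $z'$ of colors $i$, $j$ we set
$$\kappa(z,z')=\frac{z-\zeta^{b_{ii}}z'}{z-z'}\ \text{ if }i=j,\qquad
\kappa(z,z')=o_{ij}(z-\zeta^{b_{ij}}z')\ \text{ if }c_{ij}<0,$$
and $\kappa(z,z')=1$ if $c_{ij}=0$. We have $\kappa(z',z)/\kappa(z,z')=g_{ij}(z/z')$. When an argument of $\kappa$ is a set of variables we take the product.
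Define operators on $\prod_v\calR_v$ by
\begin{align}
(x^-_{i,n}F)(\bfz)&=\sum_{z}z^nP'_i(z)\,\kappa(z,\bfz-z)\,F(\bfz-z),\label{x-}\\
(x^+_{i,n}F)(\bfz)&=\frac1{\zeta_i-\zeta_i^{-1}}\sum_{c\in\bbC^\times}\oint_c\frac{u^n\,F(\bfz+u)}{P_i(u)\,\kappa(\bfz,u)},\label{x+}\\
(\psi_i(u)F)(\bfz)&=\Psi_i(u)\,\frac{\kappa(u,\bfz)}{\kappa(\bfz,u)}\,F(\bfz).\label{psi}
\end{align}
Here $z$ runs over the variables of color $i$ in $\bfz$, and $u$ has the color $i$. The symbol $\oint_c$ is the integral of
$du/2\pi\sqrt{-1}\,u$ over a small circle about $c$ which encloses all poles near $c$. Only finitely many $c$ contribute.
The series $\psi_i^+(u)$, $\psi_i^-(u)$ are the expansions of $\psi_i(u)$ at $\infty$ and $0$.

\begin{lemma}\label{lem:relations}
These operators satisfy the relations \eqref{A1}, \eqref{A2} and \eqref{A3}.
\end{lemma}

\begin{proof}
The relation \eqref{A1} is clear. The relation \eqref{A2} holds because adding a variable $z$ of color $j$ multiplies $\psi_i(u)$ by $g_{ij}(u/z)^{-1}$.
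In $x^+_{i,m}x^-_{j,n}F$ the variable $z$ runs over $\bfz+u$. If $z\in\bfz$, then $\kappa(z,u)/\kappa(\bfz,u)=1/\kappa(\bfz-z,u)$.
So these terms add up to $x^-_{j,n}x^+_{i,m}F$. The term $z=u$ occurs only if $i=j$, and we get
\begin{equation}\label{commutator}
(\zeta_i-\zeta_i^{-1})\,[x^+_{i,m},x^-_{j,n}]=\delta_{ij}\sum_c\oint_cu^{m+n}\psi_i(u).
\end{equation}
By the residue theorem this is \eqref{A3}.
\end{proof}

Next we express the operators by Hecke correspondences. Let $x=(i,c)$. On $\tP_x(v)$, write $z=c\calL$ and let $\bfz$ be the variables of $\calV$.
Let $\phi$ be a germ in $z$ and $\bfz$. By Lemma \ref{lem:Hecke} and the pushforward formulas for projective bundles, we have
$$\pi_{2*}(\phi)=\sum_z\phi\cdot\Lambda_{-1}\big((\calC_x-\calV_x)\otimes\calL^\vee\big),\qquad
\pi_{1*}(\phi)=-\oint_c\frac{\phi}{\Lambda_{-1}(\calN_x^\vee\otimes\calL)}.$$
The sum is over the variables of $\calV^+_x$, and the integral is in the variable $z$. Consider the germs
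$$\theta^-=P'_i(z)\,\kappa(z,\bfz)\,\Lambda_{-1}\big((\calV_x-\calC_x)\otimes\calL^\vee\big),\qquad
\theta^+=-\frac{\Lambda_{-1}(\calN_x^\vee\otimes\calL)}{(\zeta_i-\zeta_i^{-1})\,P_i(z)\,\kappa(\bfz,z)}.$$
Let $z'$ be a variable at a vertex $y$. The numerator of $\kappa(z,z')$ vanishes at the base point if and only if there is an arrow $y\to x$, and that of
$\kappa(z',z)$ if and only if there is an arrow $x\to y$. The denominators vanish if and only if $y=x$. So all zeros and poles cancel, and the
germs $\theta^\pm$ are invertible. They give invertible classes on $\tP_x(v)$. We conclude that \eqref{Kirwan} intertwines \eqref{x-} and \eqref{x+} with
\begin{equation}\label{geometric}
x^-_{i,n}=\sum_c\pi_{2*}\big((c\calL)^n\,\theta^-\otimes\pi_1^*(-)\big),\qquad
x^+_{i,n}=\sum_c\pi_{1*}\big((c\calL)^n\,\theta^+\otimes\pi_2^*(-)\big).
\end{equation}
By Lemma \ref{lem:Hecke}(c), the formulas \eqref{psi} and \eqref{geometric} also define operators on $K(\frakL)$ and on all the critical K-groups of
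$(\tM,f_\gamma)$, with support in $\frakL$ or without support. They commute with $\Upsilon$ and with the pushforward $K(\frakL)\to K(\tM)$.

\subsubsection{The simple module}
The vacuum is the class of the point $\frakL(0)$.

\begin{proposition}\label{prop:numerical}\hfill
\begin{enumerate}
\item The space $K(\frakL)$ is generated from the vacuum by the operators $x^-_{i,n}$.
\item The kernel of the Euler form of $\tM$ on $K(\frakL)$ is preserved by all the operators. The quotient is $L(\Psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose any invertible class $\theta$ on each $\tP_x(v)$. We claim that the classes
\begin{equation}\label{span}
\sum_c\pi_{2*}\big((c\calL)^n\,\theta\otimes\pi_1^*\beta\big),\qquad i\in I,\ n\in\bbZ,\ \beta\in K(\frakL),
\end{equation}
span $\bigoplus_{v\neq0}K(\frakL(v))$. For a given $\beta$ only finitely many $c$ occur, and $\calL-1$ is nilpotent.
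By the Chinese remainder theorem, the span contains each class $\pi_{2*}(\calL^n\theta\otimes\pi_1^*\beta)$ for a single vertex $x$.
By Lemma \ref{lem:Hecke}(a) and the invertibility of $\theta$, the classes $\calL^n\theta\otimes\pi_1^*\beta$ span $K(\pi_1^{-1}(\frakL))$.
A proper surjective map is surjective on K-theory with complex coefficients. So the claim follows from Lemma \ref{lem:Hecke}(c).
For $\theta=\theta^-$ we get (a).

By the projection formula, the operators $\pi_{2*}(\theta\otimes\pi_1^*(-))$ and $\pi_{1*}(\theta\otimes\pi_2^*(-))$ are adjoint, and tensor products
by classes on $\tM$ are self-adjoint. So the kernel of the Euler form is preserved. It contains the kernel of $K(\frakL)\to K(\tM)$.
Hence the quotient is a subquotient of $\prod_v\calR_v$, and Lemma \ref{lem:relations} applies to it. Grade it by $|v|$.
Let $\alpha$ be a class of positive degree such that all $x^+_{i,n}\alpha$ lie in the kernel of the form.
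Then $\alpha$ is orthogonal to the classes \eqref{span} with $\theta=\theta^+$, so it lies in the kernel. Now (b) follows from Lemma \ref{lem:unique}.
\end{proof}

By \eqref{psi}, the image of $K(\frakL(v))$ is the $\ell$-weight space of $L(\Psi)$ on which $\psi_i(u)$ has the generalized eigenvalue
$\Psi_i(u)\prod_{j,c}g_{ij}(u/c)^{-v_{j,c}}$.

\subsection{Rigid potentials}

\begin{theorem}\label{thm:rigid}
Let $\gamma$ be rigid. For the operators \eqref{psi} and \eqref{geometric} we have
$$K(\tM,f_\gamma)_{\underline\frakL}=K(\tM,f_\gamma)_\frakL=\oK(\tM,f_\gamma)_\frakL=L(\Psi).$$
If $\gamma$ is also very general, then $K(\tM,f_\gamma)=L(\Psi)$.
\end{theorem}

\begin{proof}
Fix $v$. The LG-model $(\tM(v),f_\gamma)$ involves only the vertices in the support of $v$. By Lemma \ref{lem:ordered}, Theorem \ref{thm:split}(b)
and Lemma \ref{lem:Gr}, the open subset $U=\tM(v)_\circ$ satisfies the hypotheses of Proposition \ref{prop:diagonal}.
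So $\oK(\tM,f_\gamma)_\frakL$ is the quotient of $K(\frakL)$ by the kernel of the Euler form. This is $L(\Psi)$ by Proposition \ref{prop:numerical}.
The three groups in \eqref{three} coincide because $\Upsilon$ is onto. The last claim follows from Lemma \ref{lem:general}(a) and (K3).
\end{proof}

\begin{remark}\label{rem:D4}
The theorem fails for general non-rigid potentials. Let $\frakg$ be of type $D_4$ with central node 2.
The four vertices $(2,\zeta^{-2})$ and $(j,\zeta)$, $j\neq2$, have an arrow to $x=(2,1)$, and there is no other arrow between these five vertices.
Let $W$ be $\bbC^4$ at $x$, and let $W'$ be $\bbC^2$ at each of the four others. Let $v$ be 2 at $x$ and 1 at the others.
For a general $\gamma$, the set $\Gr_v(K_\gamma)$ consists of the two lines which meet four general lines in $\bbP^3$.
Here $h=0$, and dimensional reduction gives $K(\tM(v),f_\gamma)=\bbC^2$.
The Euler form on $K(\frakL(v))$ is $\langle\alpha,\beta\rangle=2\rk(\alpha)\rk(\beta)$, so the corresponding $\ell$-we-space of $L(\Psi)$ is a line.
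Over $\bbC(E)$ the two points are conjugate.
\end{remark}

\subsection{The generic potential}\label{sec:generic}

\begin{lemma}\label{lem:module}
For any $\gamma$, the group $K(\tM,f_\gamma)_{\underline\frakL}$ is a module of highest $\ell$-weight $\Psi$ over the shifted quantum loop group.
Its quotient by the kernel of the Euler form is $L(\Psi)$.
\end{lemma}

\begin{proof}
By (K1), \eqref{isometry} and Proposition \ref{prop:numerical}, we need only check the defining relations.
Set $\widehat\Psi_i=u^{\deg P_i}/P_i$ and $\rho_i=\Psi_i/\widehat\Psi_i$. Let $\hat x^\pm$, $\hat\psi$ be the operators on $K(\frakL)$ attached to
$\widehat\Psi$ and the framings $(W,0)$. For these framings the zero potential is rigid. So they satisfy all the relations on
$K(\hM,h)_{\underline\frakL}$ by Theorem \ref{thm:rigid}. The zero section maps this group onto $K(\tM,f_\gamma)_{\underline\frakL}$.

Let $x=(i,c)$ and $m=\dim W'_x$. The Hecke correspondence of $\hM$ is the inverse image of the zero section by $\pi_1$, and also by $\pi_2$.
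The first square is transverse, and the second has the excess bundle $\Hom(W'_x,\calL)$. Comparing the classes $\theta^\pm$, we get on $K(\frakL)$
$$x_i^\pm(z)=\phi_i^\pm(z)\,\hat x_i^\pm(z),\qquad\psi_i(u)=\rho_i(u)\,\hat\psi_i(u),$$
where the germs of $\phi_i^\pm$ at $c$ are $\phi_i^+=(1-c/z)^m$ and $\phi_i^-=\rho_i/\phi_i^+$.
In a bounded range of degrees only finitely many jets of these germs matter, so they can be replaced by polynomials.
This shows that \eqref{A1}, \eqref{A2}, \eqref{A4} and the Serre relations hold. The relation \eqref{A3}, in the form \eqref{commutator}, holds because
$\phi_i^+\phi_i^-=\rho_i$.
\end{proof}

Let $k=\bbC(E)$. The extension of scalars $K(\frakL)\to K(\frakL_k)$ preserves the Euler form and the operators. It is onto, by the proof of
Proposition \ref{prop:numerical}(a). So the lemma also holds over $k$.

\begin{theorem}\label{thm:generic}
Let $\gamma$ be the generic point of $E$. We have $K(\tM_k,f_\gamma)=K(\tM_k,f_\gamma)_{\underline\frakL}$.
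This is a module of highest $\ell$-weight $\Psi$, whose quotient by the kernel of the Euler form is $L(\Psi)$.
\end{theorem}

\begin{proof}
We must prove that $\Upsilon:K(\frakL(v))\to K(\tM(v)_k,f_\gamma)$ is onto. Let $M\subset\hM(v)$ be the open subset where the map
$E\to\Hom(V,W')$, $\gamma\mapsto\gamma_V(a)$, is onto. It contains $\crit(h)$. Indeed, if $a^*$ is orthogonal to the image, then $a\,p\,a^*=0$ for the paths
of degree $\leqslant N$. If $V$ is a $\Pi$-module this holds for all paths, so $a^*=0$. Let $U$ be the inverse image of $M$ in $\tM(v)$.
By Lemma \ref{lem:general}(a) and (K3), the restriction from $\tM(v)_k$ to $U_k$ is injective. So we may replace $\tM(v)$ by $U$.

The section $\gamma_V(a)$ of $\calE$ is transverse on $M\times E$, and its zero locus $Z$ is a vector bundle over $M$.
Thus the pull-backs from $K(M,h)$ to $K(M\times E,h)$ and to $K(Z,h)$ are both onto, and Lemma \ref{lem:reduction} applies.
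By Theorem \ref{thm:split}(a), the group $K(M,h)$ is the image of $K(\frakL(v))$. Hence the critical K-theory of the function $(f_\gamma)$ on $U\times E$ is spanned by the
classes $\Upsilon(\alpha\boxtimes\calO_E)$ with $\alpha\in K(\frakL(v))$. It maps onto $K(U_k,f_\gamma)$ by (K1), because a coherent sheaf on the generic fiber of
the zero locus extends to the whole zero locus.
\end{proof}

\subsection{Reachable modules}
Let $\Gamma^-$ be the full subquiver on the vertices of height $\leqslant0$ in a connected component of $Q$.
Hernandez and Leclerc identify the cluster algebra of $\Gamma^-$ with the Grothendieck ring of a category of finite dimensional
$\U_\zeta(L\frakg)$-modules \cite[thm.~5.1]{HL16}. The cluster monomials are classes of simple modules by \cite{KKOP24}.
These modules and their spectral shifts are the reachable modules. We take the minimal framings, so that $W$ and $W'$ have disjoint supports.

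\begin{proposition}\label{prop:reachable}
If $L(\Psi)$ is reachable, then a very general $\gamma\in E$ is rigid.
\end{proposition}

\begin{proof}
As in Lemma \ref{lem:general}(b), it is enough to find, for each $v$, one $\gamma$ such that $\Gr_v(K_\gamma)\subset\tM(v)_\circ$.
By \cite[\S3]{HL16} there is a sequence of mutations which shifts the initial seed by $\zeta^{-2t}$.
Hence $L(\Psi)$ is still a cluster monomial if the bound $0$ on the height is replaced by an arbitrarily large multiple of $2t$.
For a large bound, its $g$-vector is $g=\dim W'-\dim W$, see \cite[\S5.2]{HL16}. A cluster monomial involves finitely many mutations.
So $g$ is the $g$-vector of a cluster monomial of a finite full subquiver $Q'$ which contains the supports of $v$, $W$ and $W'$.

The restriction of $\bfw$ to $Q'$ is non-degenerate with a finite dimensional Jacobian algebra $\Pi'$, by \cite[\S4.5]{HL16}.
The potential used there differs from $\bfw$ by signs which can be absorbed in the arrows.
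Let $I'_W$ be the largest $\Pi'$-submodule of $I_W$, and $S$ the kernel of a general map $I'_W\to I'_{W'}$. Lift this map to $\gamma\in E$.
Then $S$ is the module attached to the cluster monomial, see \cite{P13} and \cite[\S5.2]{HL16}.
Its $E$-invariant vanishes by \cite[\S7]{DWZ10}, that is,
$$\dim\End_{\Pi'}(S)+\sum_xg_x\dim S_x=0.$$
Since $\Ker\gamma_S=\End_{\Pi'}(S)$, the left hand side is the dimension of the cokernel of $\gamma_S$. So $\gamma_S$ is onto.
Each $V\in\Gr_v(K_\gamma)$ is a submodule of $S$, and the restriction $\Hom(S,W')\to\Hom(V,W')$ is onto. Hence $\gamma_V$ is onto.
\end{proof}

\appendix

\section{Shifted quantum loop groups}

Our references are \cite{FT19} and \cite{H23}. Set $\zeta_i=\zeta^{d_i}$ and $g_{ij}(u)=(\zeta^{b_{ij}}u-1)/(u-\zeta^{b_{ij}})$.
For $\mu\in\bbZ^I$, the algebra $\U^\mu_\zeta(L\frakg)$ is generated by the coefficients of the series
$$x_i^\pm(u)=\sum_{n\in\bbZ}x^\pm_{i,n}u^{-n},\qquad\psi_i^+(u)=\sum_{n\geqslant0}\psi^+_{i,n}u^{-n},\qquad
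\psi_i^-(u)=\sum_{n\leqslant\mu_i}\psi^-_{i,n}u^{-n},$$
and by the inverses of $\psi^+_{i,0}$ and $\psi^-_{i,\mu_i}$. Let $\psi_i$ stand for either of $\psi_i^+$, $\psi_i^-$. The relations are
\begin{gather}
\psi_i(u)\,\psi_j(z)=\psi_j(z)\,\psi_i(u),\label{A1}\\
\psi_i(u)\,x_j^\pm(z)=g_{ij}(u/z)^{\pm1}\,x_j^\pm(z)\,\psi_i(u),\label{A2}\\
(\zeta_i-\zeta_i^{-1})\,[x^+_{i,m},x^-_{j,n}]=\delta_{ij}\,(\psi^+_{i,m+n}-\psi^-_{i,m+n}),\label{A3}\\
(u-\zeta^{\pm b_{ij}}z)\,x_i^\pm(u)\,x_j^\pm(z)=(\zeta^{\pm b_{ij}}u-z)\,x_j^\pm(z)\,x_i^\pm(u),\label{A4}
\end{gather}
and the quantum Serre relations. The algebra $\U_\zeta(L\frakg)$ is the quotient of $\U^0_\zeta(L\frakg)$ by $\psi^+_{i,0}\psi^-_{i,0}=1$.

An $\ell$-weight is a tuple $\Psi=(\Psi_i)_{i\in I}$ of rational functions which are regular and non-zero at $\infty$. Set $\mu_i=-\ord_0\Psi_i$.
A module has the highest $\ell$-weight $\Psi$ if it is generated by a vector which is killed by the $x^+_{i,n}$'s, and on which $\psi_i^+$, $\psi_i^-$ act by the
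expansions of $\Psi_i$ at $\infty$ and $0$. There is a unique simple $\U^\mu_\zeta(L\frakg)$-module $L(\Psi)$ of highest $\ell$-weight $\Psi$.
These are all the simple modules of the category $\bfO$, see \cite[\S4]{H23}.

\begin{lemma}\label{lem:unique}
Let $M=\bigoplus_{n\geqslant0}M_n$ carry operators $x^\pm$ of degree $\mp1$ and $\psi$ of degree $0$ which satisfy \eqref{A1}, \eqref{A2} and \eqref{A3}.
Assume that $M_0$ is a line of $\ell$-weight $\Psi$, that it generates $M$ under the $x^-$'s, and that no non-zero vector of positive degree is killed by all the $x^+$'s.
Then $M$ is isomorphic to $L(\Psi)$.
\end{lemma}

\begin{proof}
Let $y$ be a combination of monomials of degree $n$ in the $x^-$'s. It kills $M_0$ if and only if $y'y$ does for each monomial $y'$ of degree $n$ in the $x^+$'s.
The scalar by which $y'y$ acts on $M_0$ is computed from $\Psi$ by \eqref{A2} and \eqref{A3}. So is the action of $x^+$ and $\psi$ on $yM_0$.
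Hence $M$ is determined by $\Psi$, and $L(\Psi)$ satisfies the hypotheses.
\end{proof}

\section{Critical cohomology}

Fix $v$ and abbreviate $X=\tM(v)$, $L=\frakL(v)$ and $f=f_\gamma$. Let $\pi:X\to X_0$ be the projective map to the affine quotient.
The function $f$ is the pull-back of a function $f_0$ on $X_0$. The invariants are generated by the traces of cycles and the entries of the maps $a\,p\,a^*$,
so $\pi^{-1}(0)=L$ by \eqref{stable}. Let $i_0$ be the inclusion of $0$ in $X_0$.

Set $\calF=\pi_*\bbC_X[\dim X]$ and $H^\bullet(X,f)=H^\bullet(X,\phi^p_f\bbC_X[\dim X])$, where $\phi^p$ is the perverse vanishing cycle functor.
This functor commutes with proper pushforward. The natural map $i_0^!\calF\to i_0^!\phi^p_{f_0}\calF$ gives a map $H_\bullet(L)\to H^\bullet(X,f)$.
The cycle map $\cl$ is its composite with the local Chern character $\ch:K(L)\to H_\bullet(L)$.
By Lemma \ref{lem:general}(a) and Proposition \ref{prop:numerical}, the next result completes the proofs of Theorems \ref{thm:A}(b) and \ref{thm:B}(b).

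\begin{theorem}
Assume that $\sing(f)\subset L$.
\begin{enumerate}
\item The kernel of $\cl:K(L)\to H^\bullet(X,f)$ is the kernel of the Euler form.
\item If $\gamma$ is rigid, then $\cl$ is onto.
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that $\ch$ is onto. Scaling the arrows and $a^*$ contracts $X_0$ to $0$, so $H^\bullet(L)=H^\bullet(X)$.
As $L$ is projective and $X$ is smooth, this Hodge structure is pure. By iterating Lemma \ref{lem:Hecke}, we get a surjective map $Y\to L$ where $Y$ is a disjoint union of
towers of projective bundles over a point. By purity and \cite[prop.~8.2.5]{D74}, the map $H_\bullet(Y)\to H_\bullet(L)$ is onto.
So $H_\bullet(L)$ is spanned by algebraic cycles. By the Riemann-Roch theorem, it is now enough for (a) to prove that the kernel of
$H_\bullet(L)\to H^\bullet(X,f)$ is the kernel of the intersection form. The latter is the kernel of $H^\bullet(i_0^!\calF)\to H^\bullet(i_0^*\calF)$,
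see \cite[\S8.5]{CG}.

By the decomposition theorem, $\calF$ is a sum of shifts of simple perverse sheaves $\calP$. Since $\sing(f)\subset L$, each $\phi^p_{f_0}\calP$ is a perverse sheaf
supported at $0$, i.e., a vector space in degree zero. If $\calP$ is supported at $0$, the maps $i_0^!\calP\to i_0^*\calP$ and $i_0^!\calP\to\phi^p_{f_0}\calP$ are both invertible.
Otherwise both vanish in cohomology, because $i_0^!\calP$ lies in degrees $>0$ and $i_0^*\calP$ in degrees $<0$. This proves (a).

Let $\gamma$ be rigid and $U=\tM(v)_\circ$. By \cite{E18}, the periodic cyclic homology of the $\bbZ/2$-graded dg-category $\DCoh(U,f)$ is a $\bbC(\!(u)\!)$-vector space of dimension
$\dim H^\bullet(X,f)$. The classes in $K(U^2,f^{(2)})$ act on it, and the image of $\xi\boxtimes\eta$ lies in the line spanned by the Chern character of $\xi$.
By \eqref{diagonal} we get $\dim H^\bullet(X,f)\leqslant\dim K(U,f)$. By (a) and Theorem \ref{thm:rigid}, the right hand side is the rank of $\cl$.
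\end{proof}

\end{document}
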